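\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\newlist{enuma}{enumerate}{1}
\setlist[enuma]{label=\rm(\alph*),itemsep=4pt,leftmargin=*}

\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Groups of Lie type and free loop spaces]
{Cohomology of finite groups of Lie type and of free loop spaces}
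\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tezuka conjectured that a finite Chevalley group $\G(q)$ has the same mod $p$
cohomology as the free loop space of $BG$, where $G$ is the corresponding
compact Lie group, provided $q\equiv1$ (mod $p$), or (mod $4$) if $p=2$.
Grodal and Lahtinen reduced the additive form of this conjecture to the
existence of a fundamental class, which they left open for most exceptional
groups at their torsion primes. We construct this class for all simply
connected groups whenever $q\equiv1$ (mod $p^2$). This settles the additive
conjecture for these groups at the prime $2$, including $E_6$, $E_7$, and
$E_8$. Under an explicit stronger congruence, we obtain an isomorphism of
rings for every connected reductive group.
\end{abstract}

\maketitle

Fix a prime $p$ and a split connected reductive group scheme $\G$ over $\Z$.
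Let $G$ be a maximal compact subgroup of $\G(\C)$, and set $B=BG^\wedge_p$.
For a self map $\sigma$ of $B$, let $P_\sigma$ be the space of paths which
run from a point $x\in B$ to $\sigma(x)$. Evaluation at the initial point
gives a fibration
\[ \Omega B\longrightarrow P_\sigma\longrightarrow B, \qquad
\textup{where}\quad \Omega B\simeq G^\wedge_p. \]
When $\sigma=\Id$, this is the free loop space $LB$. When $\sigma$ is induced
by the $q$-th power field automorphism, for a prime power $q$ prime to $p$, a
theorem of Friedlander identifies $H^*(P_\sigma;\F_p)$ with
$H^*(\G(q);\F_p)$. Tezuka \cite{Te} conjectured that
\[ H^*(\G(q);\F_p)\cong H^*(LBG;\F_p) \]
as rings whenever $q\equiv1$ (mod $p$), with $q\equiv1$ (mod $4$) if $p=2$.
By the \emph{additive} form of the conjecture, we mean that there is such an
isomorphism of graded $H^*(BG;\F_p)$-modules.

The case where $H^*(BG;\F_p)$ is polynomial was studied by Kishimoto and Kono
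\cite{KK}, and Kameko \cite{Ka} compared the two sides for arbitrary $\G$
when $q$ is a suitable power of the characteristic. The strongest results
known to us are those of Grodal and Lahtinen \cite{GL}. In their terminology,
$\G(q)$ has a \emph{fundamental class} if restriction to the fibre
\[ H^d(\G(q);\F_p)\cong H^d(P_\sigma;\F_p)\longrightarrow H^d(G;\F_p)
\qquad\qquad (d=\dim G) \]
is nonzero. They show that this implies the additive conjecture, and ask
whether it always holds when $q\equiv1$ (mod $p$). They prove that it does
when $H^*(BG;\F_p)$ is polynomial, for the spinor groups, and for all $q$ in
some open subgroup of $\Z_p^\times$. Among the simple, simply connected
groups, this leaves $E_6$, $E_7$, and $E_8$ at $p=2$; $F_4$, $E_6$, $E_7$,
and $E_8$ at $p=3$; and $E_8$ at $p=5$.

Our main theorem applies to all eight of these. Set $\G^{+1}(q)=\G(q)$, and
let $\G^{-1}(q)$ be the form twisted by the Chevalley involution (see
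Notation \ref{n:G}). Fundamental classes are defined in the same way for
both. If $-\Id$ lies in the Weyl group, then $\G^{-1}(q)\cong\G(q)$.

\begin{Th}\label{ThA}
Let $p$ be any prime, and assume that $\G$ is semisimple and simply
connected. Let $q$ be a prime power such that $q\equiv\varepsilon$ (mod
$p^2$), where $\varepsilon=\pm1$. Then $\G^\varepsilon(q)$ has a fundamental
class, and
\[ H^*(\G^\varepsilon(q);\F_p)\cong H^*(LBG;\F_p) \]
as graded $H^*(BG;\F_p)$-modules. When $p=2$, this also holds for each simple
$\G$, of any isogeny type, which is not of type $A_n$ for $n\ge2$.
\end{Th}

\begin{proof}
By Proposition \ref{p:reduce}, it is enough to find a $p$-subgroup of
$T[p^2]\tN$ which is ample in $G$ (see Definition \ref{d:ample} and Notation
\ref{n:G}). A product of ample subgroups is ample by the K\"unneth formula,
so we can assume that $\G$ is simple.

\smallskip\noindent\textbf{Case 1: }
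If $H^*(G;\Z)$ has no $p$-torsion, then $T[p]$ is ample by Proposition
\ref{p:torus}(a). This includes $\SU(n)$ at all primes.

\smallskip\noindent\textbf{Case 2: }
If $p$ is odd and there is $p$-torsion, then $G$ has type $F_4$, $E_6$,
$E_7$, or $E_8$ \cite{Bo2}. Its rank is at most $8<p^2$, so Proposition
\ref{p:torus}(b) applies with $a=2$.

\smallskip\noindent\textbf{Case 3: }
If $p=2$ and $G$ is not of type $A_n$ for $n\ge2$, then Proposition
\ref{p:two} applies, whatever the isogeny type.
\end{proof}

For $p=2$, the congruence in Theorem \ref{ThA} is the one in Tezuka's
conjecture, so the additive conjecture holds at this prime for all simply
connected groups. For example,
\[ H^*(E_7(q);\F_2)\cong H^*(LBE_7;\F_2) \quad\textup{and}\quad
H^*(E_8(q);\F_2)\cong H^*(LBE_8;\F_2) \]
for \emph{every} odd prime power $q$. The same holds for $E_6(q)$ when
$q\equiv1$ (mod $4$), and for ${}^2\!E_6(q)$ when $q\equiv3$ (mod $4$). None
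of these cohomology groups needs to be computed in the proof.

For arbitrary $\G$, we get a congruence which depends only on the rank.

\begin{Th}\label{ThB}
Let $\G$ be any split connected reductive group scheme, of rank $r$. Fix
$a\ge1$ such that $p^a>r$ if $p$ is odd, or $2^{a-1}>r$ if $p=2$. Then the
conclusions of Theorem \ref{ThA} hold for each prime power
$q\equiv\varepsilon$ (mod $p^a$).
\end{Th}

\begin{proof}
Combine Propositions \ref{p:torus}(b) and \ref{p:reduce}.
\end{proof}

The multiplicative form of the conjecture follows once $q$ is somewhat closer
to $1$. Set $b=2$ if $\G$ is semisimple and simply connected. Otherwise, let
$b\ge2$ be any integer which satisfies the condition on $a$ in Theorem
\ref{ThB}.

\begin{Th}\label{ThC}
Fix $m$ such that $p^m>2\dim G$. Then for each prime power $q\equiv1$ (mod
$p^{b+m}$), there is an isomorphism of graded rings
$H^*(\G(q);\F_p)\cong H^*(LBG;\F_p)$.
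\end{Th}

\begin{proof}
Set $v=v_p(q-1)$. By Dirichlet's theorem, there is a prime $q_1$ such that
$v_p(q_1-1)=v-m\ge b$. Set $q^*=q_1^{p^m}$. Then $q$ and $q^*$ generate the
same closed subgroup $1+p^v\Z_p$ of $\Z_p^\times$, so $\G(q)$ and $\G(q^*)$
have isomorphic $p$-fusion systems by \cite[Theorem A(a)]{BMO1}. Their mod
$p$ cohomology rings are thus isomorphic, by the stable element theorem.

Let $\sigma$ be the self map of $B$ induced by the $q_1$-th power field
automorphism. As seen in the last two proofs, $T[p^b]\tN$ contains an ample
$p$-subgroup. So $\sigma$ is split (Definition \ref{d:split}) by Proposition
\ref{p:reduce}. By Theorem \ref{t:Fr} and Proposition \ref{p:ring},
$H^*(\G(q^*))\cong H^*(P_{\sigma^{p^m}})\cong H^*(LBG)$ as rings.
\end{proof}

These results do not prove all of Tezuka's conjecture. For simply connected
groups, the additive form is still open in the five exceptional cases at
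$p=3,5$ listed above, when $p$ divides $q-1$ exactly once. The question of
Grodal and Lahtinen also covers $E_6(q)$ at $p=2$ for $q\equiv3$ (mod $4$),
and we do not answer it there. We prove the multiplicative form only in the
range of Theorem \ref{ThC}.

Our strategy resembles the cross characteristic part of the work of
Broto, M\o ller, and Oliver on automorphisms of fusion systems
\cite[\S\S\,5--6]{BMO2}. They control self equivalences of $B\G(q)^\wedge_p$
by restricting them to a $p$-subgroup of the normalizer of a maximal torus.
The torus is chosen so that field automorphisms act on it by scalars, and $q$
is changed within its $p$-adic class when convenient. Here we study the
self equivalence $\sigma$ of $B$. We look for a $p$-subgroup $S$ of the
normalizer which is small enough to be fixed by $\sigma$, but large enough
that the manifold $G/S$ represents a nonzero class in $H_d(S;\F_p)$.

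At $p=2$, the group $S$ normalizes a commuting product of fundamental
subgroups $\SL_2(q)$, as in Aschbacher's description of the Sylow
$2$-subgroups \cite{As}. The essential point is that it can be chosen to
induce no outer diagonal automorphisms on these factors. For $E_8$, it has
order $2^{26}$, while a Sylow $2$-subgroup of $E_8(5)$ has order $2^{30}$.

Section \ref{s:fund} contains the homotopy theory, and Section \ref{s:Lie}
relates it to finite groups of Lie type. The subgroups $S$ are constructed in
Sections \ref{s:torus} and \ref{s:two}.

\smallskip

\textbf{Notation: } We write $k=\F_p$, and cohomology has coefficients in
$k$. The letters $d$ and $r$ always denote the dimension and the rank of $G$.
For a torus $T$, $T[n]$ is its $n$-torsion subgroup. Paths are composed from
left to right.

\section{Fundamental classes and ample subgroups}\label{s:fund}

In this section, $G$ is any compact connected Lie group and $B=BG^\wedge_p$.
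The space $B$ is simply connected, and the maps $BG\to B$ and $G\to\Omega B$
are mod $p$ equivalences. By the Serre spectral sequence, so is $LBG\to LB$.

We work with local systems of cochain complexes on $B$; that is, with
functors from $B$ to the derived $\infty$-category of $k$. The constant
system is denoted $k$. A map $f\colon Y\to B$ determines a commutative
algebra $f_*k$ in this category. Its stalks are the cochains on the homotopy
fibres of $f$, and its global sections have cohomology $H^*(Y)$. A morphism
of local systems is an equivalence if it is one on stalks. When the fibres
have finite dimensional cohomology, fibre products over $B$ correspond to
tensor products. Let $\cE_\sigma$ and $\cL$ be the local systems associated
in this way to $P_\sigma$ and to $LB$.

\begin{Defi}\label{d:split}
A \emph{retraction} of $\cE_\sigma$ is a morphism of local systems
$\rho\colon\cE_\sigma\to k$ whose composite with the unit $k\to\cE_\sigma$ is
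homotopic to the identity. We say that $\sigma$ is \emph{split} if there is a
retraction. A retraction is \emph{multiplicative} if
$\rho\circ\mathrm{mult}\simeq\rho\otimes\rho$ as morphisms
$\cE_\sigma\otimes\cE_\sigma\to k$.
\end{Defi}

Since the fibres of $P_\sigma$ are connected, a retraction is homotopic on
each stalk to evaluation at a point.

Part (a) of the next proposition is a version of the module isomorphism of
Grodal and Lahtinen \cite{GL}, which they obtain using string topology. We
give a direct proof, since we also need part (b).

\begin{Prop}\label{p:split}
Let $\rho$ be a retraction of $\cE_\sigma$.
\begin{enuma}
\item There is an isomorphism $H^*(LB)\cong H^*(P_\sigma)$ of graded
$H^*(B)$-modules, and $H^d(P_\sigma)\to H^d(\Omega B)$ is nonzero.
\item If $\rho$ is multiplicative, then this is an isomorphism of rings.
\item The map $\sigma$ induces the identity on $H^*(B)$.
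\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a,b) } Define $\delta\colon P_\sigma\times_BP_\sigma\to LB$ by
$\delta(\gamma,\gamma')=\gamma\gamma'^{-1}$, and let $\Theta$ be the
composite
\[ \cL\xrightarrow{\ \delta^*\ }\cE_\sigma\otimes\cE_\sigma
\xrightarrow{\ \Id\otimes\rho\ }\cE_\sigma. \]
On a stalk, $\Theta$ is induced by $\gamma\mapsto\gamma\gamma'^{-1}$ for a
fixed path $\gamma'$, and this map is a homotopy equivalence. So $\Theta$ is
an equivalence, and induces an $H^*(B)$-linear isomorphism
$H^*(LB)\cong H^*(P_\sigma)$ compatible with restriction to the fibres. Since
$\delta^*$ is a morphism of algebras, this isomorphism preserves products if
$\rho$ is multiplicative.

The space $LBG$ is the Borel construction for the conjugation action of $G$
on itself. The equivariant Thom class of the fixed point $1\in G$ gives an
element of $H^d(LBG)$ which restricts to a generator of $H^d(G)$. Its image
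under $\Theta$ restricts nontrivially to the fibre of $P_\sigma$.

\smallskip\noindent\textbf{(c) }
The projection $e\colon P_\sigma\to B$ satisfies $\sigma e\simeq e$, and
$e^*$ is injective since it is split by $\rho$.
\end{proof}

\begin{Defi}\label{d:ample}
Let $H$ be a compact Lie group, and let $S\le H$ be a finite $p$-subgroup
which meets each component of $H$. Thus $H/S$ is a closed connected manifold.
We say that $S$ is \emph{ample} in $H$ if the classifying map $H/S\to BS$ is
nonzero on $H^{\dim H}(-)$.
\end{Defi}

\begin{Prop}\label{p:ample}
Let $S$ be ample in $G$, and let $f\colon BS\to B$ be induced by the
inclusion. If $f$ lifts up to homotopy to $P_\sigma$ (equivalently, if
$\sigma f\simeq f$), then $\sigma$ is split.
\end{Prop}

\begin{proof}
Set $\cF=f_*k$. The map from $G/S$ to the homotopy fibre of $f$ is a mod $p$
equivalence: both spaces fibre over $BS$, with fibres $G$ and $\Omega B$. So
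the stalks of $\cF$ have cohomology $H^*(G/S)$, which vanishes above degree
$d$ and is one dimensional in degree $d$. Since $B$ is simply connected,
truncation defines a morphism $\int\colon\cF\to k[-d]$ which is an
isomorphism on $H^d$ of each stalk.

Choose $u\in H^d(BS)$ with nonzero image in $H^d(G/S)$. Multiplication by $u$
followed by $\int$ is a morphism $\rho_S\colon\cF\to k$. Its composite with
the unit is an element of $H^0(B)=k$, which is seen to be nonzero by looking
at one stalk. After rescaling $u$, it is equal to $1$. A lifting of $f$
induces a unital morphism $\cE_\sigma\to\cF$, whose composite with $\rho_S$
is a retraction.
\end{proof}

A retraction need not be multiplicative, but its failure to be so disappears
upon iteration.

\begin{Prop}\label{p:ring}
Assume that $\sigma$ is split, and that $n>2d$ is a power of $p$. Then
$H^*(P_{\sigma^n})\cong H^*(LB)$ as graded rings.
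\end{Prop}

\begin{proof}
Set $\cE_i=\cE_{\sigma^i}$ and $\cA_i=\cE_i\otimes\cE_i$ for $i\ge0$.
Composition of paths induces morphisms of algebras
\[ c\colon\cE_{i+j}\to\cE_i\otimes(\sigma^i)^*\cE_j
\qquad\textup{and}\qquad
c\colon\cA_{i+j}\to\cA_i\otimes(\sigma^i)^*\cA_j, \]
which are coassociative up to homotopy. Let $M_i=[\cA_i,k]$ be the vector
space of homotopy classes of morphisms. Then $\bigoplus_iM_i$ is an
associative ring under the product $xy=(x\otimes(\sigma^i)^*y)\circ c$ for
$x\in M_i$ and $y\in M_j$. Its identity $1\in M_0$ is evaluation at constant
loops. In the same way, $\bigoplus_i[\cE_i,k]$ is a ring, in which a product
of retractions is a retraction.

Let $\rho$ be a retraction of $\cE_1$, and define elements
$\alpha=\rho\circ\mathrm{mult}$ and $\beta=\rho\otimes\rho$ of $M_1$. Since
$c$ is a morphism of algebras, $\alpha^n=\rho^n\circ\mathrm{mult}$ and
$\beta^n=\rho^n\otimes\rho^n$. By Proposition \ref{p:split}(b), it suffices
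to show that $\alpha^n=\beta^n$.

Let $L_\alpha$ and $R_\beta$ denote left multiplication by $\alpha$ and right
multiplication by $\beta$. They commute. Also,
$R_\beta\colon M_i\to M_{i+1}$ is bijective, since it is induced by a
morphism $\cA_{i+1}\to\cA_i$ which on stalks is given by composition with a
fixed pair of paths. Set $U=R_\beta^{-1}L_\alpha\colon M_0\to M_0$. Then
$U^n(1)=R_\beta^{-n}(\alpha^n)$, so we need only prove that $U^n=\Id$.

By construction, $U(x)=(\sigma^*x)\circ\kappa$, where
\[ \kappa=\bigl((\alpha\otimes\Id)c\bigr)\circ
\bigl((\Id\otimes\beta)c\bigr)^{-1}\colon\cA_0\longrightarrow\sigma^*\cA_0. \]
On the stalk at $y\in B$, both $\alpha$ and $\beta$ are evaluation at a pair
of paths from $y$ to $\sigma(y)$. So on the cohomology of that stalk,
$\kappa$ is induced by conjugating loops by these paths. This is the
canonical identification given by parallel transport.

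The Postnikov filtration of the dual of $\cA_0$ gives a natural finite
filtration of $M_0$, whose quotients are subquotients of
\[ H^i(B)\otimes H_i(\Omega B\times\Omega B) \qquad\qquad (0\le i\le2d). \]
By the last paragraph, $U$ preserves the filtration and acts on these groups
as $\sigma^*\otimes\Id$. This is the identity by Proposition
\ref{p:split}(c). Hence $(U-\Id)^{2d+1}=0$, and $U^n-\Id=(U-\Id)^n=0$.
\end{proof}

\section{Background on groups of Lie type}\label{s:Lie}

We refer to \cite{Ca} and \cite{Ti} for the facts recalled in the following
notation, which is in force for the rest of the paper.

\begin{Not}\label{n:G}
Let $\G$ be a split connected reductive group scheme over $\Z$, with a fixed
split maximal torus and Chevalley system of root elements $x_\alpha(u)$. Let
$G\le\G(\C)$ be the associated compact form, with maximal torus $T$, root
system $\Phi$, and Weyl group $W$.
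\begin{enumerate}[label=\rm(\Alph*),itemsep=4pt,leftmargin=*]
\item For $\alpha\in\Phi$, let $\varphi_\alpha\colon\SU(2)\to G$ be the
corresponding homomorphism. Set
$n_\alpha=\varphi_\alpha\bigl(\begin{smallmatrix}0&1\\-1&0
\end{smallmatrix}\bigr)$, a lifting of the reflection $w_\alpha\in W$.

\item Let $\tN\le G\cap\G(\Z)$ be generated by $T[2]$ and the $n_\alpha$.
Then $\tN\cap T=T[2]$ and $\tN/T[2]\cong W$. An element of $\tN$ with image
$w\in W$ conjugates $x_{\pm\alpha}(u)$ to $x_{\pm w(\alpha)}(\eta u)$, for a
sign $\eta$ which is the same for $\alpha$ and $-\alpha$.

\item The Chevalley involution $\theta$ inverts the torus and sends
$x_\alpha(u)$ to $x_{-\alpha}(-u)$. It is the identity on $\tN$.

\item For a power $q$ of a prime $q_0\ne p$, set
$\overline{G}=\G(\overline{\F}_{q_0})$, and let $\psi_q$ be the $q$-th power
field automorphism. Let $\G^{+1}(q)$ and $\G^{-1}(q)$ be the fixed subgroups
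of $\psi_q$ and of $\theta\psi_q$, respectively.
\end{enumerate}
\end{Not}

Let $\Lambda$ be the ring of Witt vectors of $\overline{\F}_{q_0}$, and fix
an embedding $\Lambda\subseteq\C$. Friedlander identifies $B$ with the
$p$-completed \'etale homotopy type of the classifying object of the
algebraic group $\overline{G}$, by base change along
$\overline{\F}_{q_0}\leftarrow\Lambda\to\C$. This gives a map
$\iota\colon B\overline{G}\to B$ from the classifying space of the discrete
group. Each surjective endomorphism $\sigma$ of the algebraic group also
induces a self map of $B$, compatibly with composition, which we again denote
by $\sigma$.

\begin{Thm}[{\cite[Proposition 8.8 \& Theorem 12.2]{Fr}}]\label{t:Fr}
If the fixed subgroup $\overline{G}{}^\sigma$ is finite, then the restriction
of $\iota$ to $B(\overline{G}{}^\sigma)$ lifts to a map
$B(\overline{G}{}^\sigma)\to P_\sigma$ which is an isomorphism on mod $p$
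cohomology.
\end{Thm}

See also \cite[\S\,3]{BMO1}. We can now reduce Theorems \ref{ThA} and
\ref{ThB} to a statement about the compact group alone.

\begin{Prop}\label{p:reduce}
Assume that $T[p^a]\tN$ contains a $p$-subgroup $S$ which is ample in $G$,
and that $q\equiv\varepsilon$ (mod $p^a$). Set $\sigma=\psi_q$ if
$\varepsilon=1$, and $\sigma=\theta\psi_q$ if $\varepsilon=-1$. Then $\sigma$
is split, $\G^\varepsilon(q)$ has a fundamental class, and
$H^*(\G^\varepsilon(q))\cong H^*(LBG)$ as graded $H^*(BG)$-modules.
\end{Prop}

\begin{proof}
Since $\Lambda$ contains the $p^a$-th roots of unity, $S\le\G(\Lambda)$. So
$S$ maps to $\overline{G}$ by reduction modulo $q_0$. The construction of
$\iota$ is natural for homomorphisms of group schemes over $\Lambda$.
Applying this to the constant group scheme $S$, we see that
$BS\to B\overline{G}\to B$ is homotopic to the map $f$ induced by $S\le G$.

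Now, $\sigma$ is the identity on the image of $\tN$, and acts on the maximal
torus via $t\mapsto t^{\varepsilon q}$. So the image of $S$ lies in
$\overline{G}{}^\sigma=\G^\varepsilon(q)$. By Theorem \ref{t:Fr}, $f$ lifts
to $P_\sigma$, and $\sigma$ is split by Proposition \ref{p:ample}. The other
statements follow from Proposition \ref{p:split}(a) and Theorem \ref{t:Fr}.
\end{proof}

\section{Ample subgroups: the normalizer of a maximal torus}\label{s:torus}

The first lemma allows us to replace $G$ by a subgroup of maximal rank.

\begin{Lem}\label{l:sub}
\begin{enuma}
\item Let $F\to E\to X$ be a fibre bundle of closed connected manifolds. If
$u\in H^{\dim F}(E)$ restricts nontrivially to $F$, and
$0\ne y\in H^{\dim X}(X)$, then the product of $u$ with the pullback of $y$
is nonzero.
\item Let $T\le H\le G$ be a closed subgroup such that $H/H^0$ is a $p$-group
and $N_H(T)/T$ has index prime to $p$ in $W$. Then each ample subgroup of $H$
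is ample in $G$.
\item If $H^*(G;\Z)$ has no $p$-torsion, then each ample subgroup of $T$ is
ample in $G$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } The restriction of $u$ generates $H^{\dim F}(F)$, so this
coefficient system on $X$ is constant. The product represents a generator of
the upper right hand corner of the Serre spectral sequence, which no
differential enters or leaves.

\smallskip\noindent\textbf{(b,c) }
Set $H=T$ in case (c), and let $S$ be ample in $H$. By (a), applied to
$H/S\to G/S\to G/H$, it suffices to find a class in $H^*(BH)$ whose image in
$H^*(G/H)$ is nonzero of top degree. Its restriction to $BS$ then has the
same image in $H^*(G/S)$ as the pullback from $G/H$.

In case (b), the representation of $H$ on $\mathfrak{g}/\mathfrak{h}$ is
$k$-orientable since $H/H^0$ is a $p$-group. Its Euler class maps to that of
the tangent bundle of $G/H$. This is nonzero, since
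$\chi(G/H)=[W:N_H(T)/T]$ is prime to $p$. In case (c), $H^*(BT)\to H^*(G/T)$
is onto by a theorem of Borel \cite[\S\,29]{Bo1}.
\end{proof}

We next compare the cohomology of a lattice with that of a finite quotient,
equivariantly. Comparisons of this kind also occur in work on the cohomology
of $p$-groups of bounded rank or coclass; see \cite{DGG} and \cite{Sy}.

\begin{Lem}\label{l:lattice}
Let $\pi$ be a finite $p$-group which acts on a lattice $L$ of rank $r$.
Assume $p^a>r$, and set $A=L/p^aL$. Then the composite
$L\to A\le A\rtimes\pi$ induces a nonzero homomorphism
$H^r(A\rtimes\pi)\to H^r(L)$.
\end{Lem}

\begin{proof}
Let $I\subseteq k[L]$ be the augmentation ideal, and set
$V=I/I^2\cong k\otimes L$. Let $C(L)$ be the normalized bar complex, with
$C_n(L)=I^{\otimes n}$ and homology $H_*(L)$. Let $F^j\subseteq C(L)$ be
spanned by the tensors $a_1\otimes\cdots\otimes a_n$ with $a_i\in I^{j_i}$,
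$j_i\ge1$, and $\sum j_i\ge j$. This is a filtration by $\pi$-invariant
subcomplexes. Set $\overline{C}=C(L)/F^{r+1}$.

We claim that $C(L)\to\overline{C}$ is a quasi-isomorphism. The graded ring
associated to the $I$-adic filtration of $k[L]$ is the symmetric algebra on
$V$. So $F^j/F^{j+1}$ is the weight $j$ part of the bar complex of that
algebra, and its homology is the $j$-th exterior power of $V$, placed in
degree $j$. Hence $\dim H_n(\overline{C})\le\binom{r}{n}=\dim H_n(L)$. On the
other hand, $H_n(L)$ has a basis consisting of the cycles
\[ \sum_{\tau\in\Sigma_n}\mathrm{sgn}(\tau)\,
(g_{\tau(1)}-1)\otimes\cdots\otimes(g_{\tau(n)}-1), \]
where $\{g_1,\dots,g_n\}$ runs through the $n$-element subsets of a basis of
$L$. For $n\le r$, the projection $\overline{C}_n\to V^{\otimes n}$ vanishes
on boundaries, and sends these cycles to linearly independent tensors. So
$H_n(L)\to H_n(\overline{C})$ is injective, and the claim follows.

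The kernel of $k[L]\to k[A]$ is generated by the elements
$g^{p^a}-1=(g-1)^{p^a}$, and these lie in $I^{r+1}$. Thus
$C(L)\to\overline{C}$ factors $\pi$-equivariantly through $C(A)$. By the
claim, $C(L)\to C(A)$ is split injective in the derived category of $k[\pi]$.
Upon taking morphisms to $k[r]$ in that category, we see that
$H^r(A\rtimes\pi)\to H^r(L\rtimes\pi)$ is onto.

Finally, $B(L\rtimes\pi)$ is the Borel construction for the action of $\pi$
on the torus $(\R\otimes L)/L$. The tangent representation at the origin is
$k$-orientable since $\pi$ is a $p$-group. Its Thom class gives an element of
$H^r(L\rtimes\pi)$ which restricts to a generator of $H^r(L)$.
\end{proof}

\begin{Prop}\label{p:torus}
\begin{enuma}
\item If $H^*(G;\Z)$ has no $p$-torsion, then $T[p]$ is ample in $G$.
\item Assume that $p^a>r$ if $p$ is odd, or that $2^{a-1}>r$ if $p=2$. Let
$\tN_p$ be a Sylow $p$-subgroup of $\tN$. Then $S=T[p^a]\tN_p$ is ample in
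$G$.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a) } The map $H^1(T[p])\to H^1(T/T[p])$ is an isomorphism, and the
cohomology of a torus is generated in degree one. So $T[p]$ is ample in $T$,
and Lemma \ref{l:sub}(c) applies.

\smallskip\noindent\textbf{(b) }
Set $H=T\tN_p$. By Lemma \ref{l:sub}(b), it suffices to show that $S$ is
ample in $H$. The manifold $H/S=T/T[p^a]$ is a torus. Let $L$ be its
fundamental group, so that $L/p^aL\cong T[p^a]$.

If $p$ is odd, then $\tN_p\cap T=1$ and $S=(L/p^aL)\rtimes\tN_p$. If $p=2$,
then $\tN_2\cap T=T[2]$, and $S/T[2]=(L/2^{a-1}L)\rtimes(\tN_2/T[2])$. In
both cases, Lemma \ref{l:lattice} gives a class in $H^r(BS)$ whose image in
$H^r(L)=H^r(H/S)$ is nonzero.
\end{proof}

\section{Ample subgroups: the prime 2}\label{s:two}

Throughout this section, $p=2$, and $G$ is simple and not of type $A_n$ for
$n\ge2$. We describe root systems as in \cite[Planches II--IX]{Bou}. By a
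\emph{frame}, we mean a set $\Psi$ of pairwise orthogonal roots, taken up to
sign, such that $\alpha\pm\beta\notin\Phi$ for $\alpha,\beta\in\Psi$. Let
$\Phi_0$ denote the set of all roots in the real span of $\Psi$.

\begin{Lem}\label{l:frame}
Each Sylow $2$-subgroup $W_2$ of $W$ normalizes a frame $\Psi$ such that
either
\begin{enumerate}[label=\rm(\arabic*),itemsep=2pt,leftmargin=*]
\item $|\Psi|=r$; or
\item $\Phi$ has type $D_r$ for odd $r\ge5$, and $\Phi_0$ has type $D_{r-1}$;
or
\item $\Phi$ has type $E_6$, and $\Phi_0$ has type $D_4$.
\end{enumerate}
\end{Lem}

\begin{proof}
It is enough to exhibit, in each case, a $W$-invariant set of such frames of
odd cardinality.
\begin{itemize}[itemsep=3pt,leftmargin=*]
\item In type $C_r$ (including $A_1$), the long roots form a frame.

\item In types $B_r$ and $D_r$, consider the partitions of $\{1,\dots,r\}$
into pairs and at most one singleton. Their number is a product of odd
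integers. To each of them, we associate the roots
$\varepsilon_i\pm\varepsilon_j$ for all pairs $\{i,j\}$, together with
$\varepsilon_l$ if the type is $B_r$ and $\{l\}$ is a singleton.

\item In type $G_2$, there are three frames consisting of a long and a short
root. In type $F_4$, the long roots form a system of type $D_4$, which has
three frames of four elements.

\item The roots orthogonal to a given root form a system of type $D_6$ in
$E_7$, and of type $E_7$ in $E_8$. There are $15$ frames of six elements in
$D_6$. So there are $63\cdot15/7=135$ frames of seven elements in $E_7$, and
$120\cdot135/8=2025$ frames of eight elements in $E_8$.

\item In type $E_6$, there are $45$ subsystems of type $D_4$. Each consists
of all roots in its span, and has three frames of four elements.\qedhere
\end{itemize}
\end{proof}

\begin{Not}\label{n:two}
Fix $W_2$ and $\Psi$ as in Lemma \ref{l:frame}. Choose a sign for each root
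in $\Psi$, and set $n=|\Psi|$.
\begin{enumerate}[label=\rm(\Alph*),start=5,itemsep=4pt,leftmargin=*]
\item Let $\tN_2\le\tN$ be the inverse image of $W_2$.

\item The images of the $\varphi_\alpha$ for $\alpha\in\Psi$ commute
pairwise, and define a homomorphism $\varphi\colon\SU(2)^n\to G$ with kernel
contained in $\{\pm1\}^n$. Let $R$ be its image. Set $T_R=T\cap R$, a maximal
torus of $R$, and set $\overline{T}=T/T_R$.

\item Let $Q_8\le\SU(2)$ be generated by
$\mathbf{i}=\bigl(\begin{smallmatrix}i&0\\0&-i\end{smallmatrix}\bigr)$ and
$\mathbf{j}=\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. Set
$Q=\varphi(Q_8^n)$.

\item Set $S=Q\tN_2$ and $H=RT\tN_2$.
\end{enumerate}
\end{Not}

\begin{Lem}\label{l:S}
Assume Notation \ref{n:two}.
\begin{enuma}
\item For each $g\in\tN_2$ and each $\alpha\in\Psi$, there are $\beta\in\Psi$
and $h\in Q_8$ such that
$g\varphi_\alpha(z)g^{-1}=\varphi_\beta(hzh^{-1})$ for all $z\in\SU(2)$.

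\item $S$ is a $2$-subgroup of $T[4]\tN$. Also, $H$ is a closed subgroup of
$G$, $R\trianglelefteq H$, $H^0=RT$, and $N_H(T)/T=W_2$.

\item $S\cap R=Q$ and $T\cap RS=T_RT[2]$. Hence there is a fibre bundle
\[ (\SU(2)/Q_8)^n\longrightarrow H/S\longrightarrow
\overline{T}/\overline{T}[2]. \]
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a) } The image of $g$ in $W_2$ sends $\alpha$ to $\pm\beta$ for some
$\beta\in\Psi$. By Notation \ref{n:G}(B), $g$ conjugates the pair
$(x_\alpha(u),x_{-\alpha}(u))$ to either
\[ (x_\beta(\eta u),x_{-\beta}(\eta u)) \qquad\textup{or}\qquad
(x_{-\beta}(\eta u),x_\beta(\eta u)), \]
where $\eta=\pm1$. These four possibilities correspond to conjugation in
$\SL_2(\C)$ by $1$, $\mathbf{i}$, $\mathbf{j}$, and $\mathbf{ij}$.

\smallskip\noindent\textbf{(b) }
By (a), $\tN_2$ normalizes $Q$ and $R$. The group $Q$ is generated by the
elements $\varphi_\alpha(\mathbf{i})\in T[4]$ and $n_\alpha\in\tN$. The
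reflections $w_\alpha$ for $\alpha\in\Psi$ generate the Weyl group of $RT$.
This is a $2$-group normalized by $W_2$, and hence is contained in $W_2$. All
of the statements follow.

\smallskip\noindent\textbf{(c) }
An element of $R$ which normalizes $T$ lies in
$T_R\gen{n_\alpha\mid\alpha\in\Psi}$, and these $n_\alpha$ lie in
$Q\cap\tN_2$. Since $\tN_2\cap T=T[2]$, this implies that
\[ \tN_2\cap R\le T_R[2]\cdot\gen{n_\alpha\mid\alpha\in\Psi}
\qquad\textup{and}\qquad T\cap RS=T\cap R\tN_2=T_RT[2]. \]
Each element of $T_R[2]$ lifts to a tuple of diagonal matrices whose square
lies in $\{\pm1\}^n$, and thus to an element of $\gen{\mathbf{i}}^n$. So
$T_R[2]\le Q$, and $S\cap R=Q(\tN_2\cap R)=Q$.

The projection $H/S\to H/RS$ thus has fibre $R/Q\cong(\SU(2)/Q_8)^n$, and
base $H/RS\cong T/T_RT[2]$. Since $T_R$ is a direct factor of $T$, the
subgroup $T[2]$ maps onto $\overline{T}[2]$.
\end{proof}

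Point (a) says that $S$ induces only inner automorphisms on the quaternion
factors, apart from permuting them. This is what lets us extend the top class
of the fibre over $BS$.

\begin{Prop}\label{p:two}
The subgroup $S\le T[4]\tN$ of Notation \ref{n:two} is ample in $G$.
\end{Prop}

\begin{proof}
By Lemmas \ref{l:sub}(b) and \ref{l:S}(b), it suffices to show that $S$ is
ample in $H$. We apply Lemma \ref{l:sub}(a) to the bundle in Lemma
\ref{l:S}(c). Thus we need a class in $H^{3n}(BS)$ which is nonzero on the
fibre. We also need a class in $H^{r-n}(BS)$ whose image in $H^*(H/S)$ is the
pullback of the top class of the base.

\smallskip\noindent\textbf{The fibre: }
Regard $\mathbf{i}$ and $\mathbf{j}$ as elements of the Lie algebra of
$\SU(2)$. The lines they span are invariant under $Q_8$, which acts on them
by two distinct nontrivial characters $x,y\in H^1(Q_8)$. Define subspaces of
$\mathfrak{g}$ by setting
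\[ U_1=\bigoplus_{\alpha\in\Psi}\R\cdot d\varphi_\alpha(\mathbf{i})
\qquad\textup{and}\qquad
U_2=\bigoplus_{\alpha\in\Psi}\R\cdot d\varphi_\alpha(\mathbf{j}). \]
By Lemma \ref{l:S}(a), both are invariant under $S$. Let $u\in H^{3n}(BS)$ be
the top Stiefel--Whitney class of the representation
$U_1\oplus U_1\oplus U_2$. Its pullback to $Q_8^n$ is the cross product of
$n$ copies of $x^2y$. Recall that
\[ H^*(Q_8)\cong\F_2[x,y,e]\big/(x^2+xy+y^2,\ x^2y+xy^2), \qquad \deg(e)=4, \]
so that $x^2y\ne0$. Since $\SU(2)$ is $2$-connected, $H^3(Q_8)$ injects into
$H^3(\SU(2)/Q_8)$. Hence $u$ is nonzero on $(\SU(2)/Q_8)^n$.

\smallskip\noindent\textbf{The base: }
In case (1) of Lemma \ref{l:frame}, the base is a point and we are done. In
the other two cases, let $D\le G$ be generated by the images of the
$\varphi_\alpha$ for $\alpha\in\Phi_0$. Then $R\le D$, $T\cap D=T_R$, and $H$
normalizes $D$. Set
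\[ H_1=HD/D \qquad\textup{and}\qquad S_1=SD/D, \]
so that $H_1^0=\overline{T}$. Each element of the Weyl group $W_0$ of
$\Phi_0$ lifts to $\tN\cap D$. So as in the proof of Lemma \ref{l:S}(c),
\[ S_1\cap\overline{T}=\overline{T}[2] \qquad\textup{and}\qquad
S_1/\overline{T}[2]\cong W_2W_0/W_0. \]
This last group is a Sylow $2$-subgroup of $N_W(W_0)/W_0$. The projection of
$H/S$ to the base is the natural map
$H/S\to H_1/S_1=\overline{T}/\overline{T}[2]$. It thus remains to show that
$S_1$ is ample in $H_1$. For this, we use the isomorphism
$H^1(\overline{T}[2])\cong H^1(\overline{T}/\overline{T}[2])$.

\smallskip\noindent\textbf{Type $D_r$: }
We can assume that $\Phi_0=\{\pm\varepsilon_i\pm\varepsilon_j\mid i<j<r\}$.
Here $\overline{T}$ is a circle, and $N_W(W_0)/W_0$ has order $2$. It is
generated by the class of $w_\beta w_\gamma$, where
$\beta=\varepsilon_1-\varepsilon_r$ and $\gamma=\varepsilon_1+\varepsilon_r$.
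So $S_1$ is generated by $\overline{T}[2]$ and the image of
$n_\beta n_\gamma$. Since $n_\beta$ and $n_\gamma$ commute,
\[ (n_\beta n_\gamma)^2=\beta^\vee(-1)\,\gamma^\vee(-1)
=(\varepsilon_1-\varepsilon_2)^\vee(-1)\,
(\varepsilon_1+\varepsilon_2)^\vee(-1)\in D. \]
Hence $S_1\cong C_2^2$. A character of $S_1$ which is nontrivial on
$\overline{T}[2]$ gives the required class.

\smallskip\noindent\textbf{Type $E_6$: }
Here $\overline{T}$ has rank $2$, and $N_W(W_0)/W_0\cong\Sigma_3$ \cite{Ho}.
This group acts faithfully on $\overline{T}$. Indeed, the pointwise
stabilizer in $W$ of the plane $\Psi^\perp$ is generated by the reflections
it contains, and so is equal to $W_0$. Each finite subgroup in the kernel of
$\mathit{GL}_2(\Z)\to\mathit{GL}_2(\F_2)$ is a $2$-group, and
$O_2(\Sigma_3)=1$. So $\Sigma_3$ also acts faithfully on $\overline{T}[2]$.

Thus $S_1/\overline{T}[2]$ has order $2$, and exchanges two characters
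$z,z'$ which form a basis of $H^1(\overline{T}[2])$. The real representation
of $S_1$ induced from $z$ restricts to $z\oplus z'$ on $\overline{T}[2]$. Its
second Stiefel--Whitney class therefore restricts to $zz'$, which generates
$H^2(\overline{T}/\overline{T}[2])$. So $S_1$ is ample in $H_1$.
\end{proof}

\begin{thebibliography}{BMO2}

\bibitem[As]{As} M. Aschbacher, \emph{A characterization of Chevalley groups
over fields of odd order}, Ann. of Math. 106 (1977), 353--468.

\bibitem[Bo1]{Bo1} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of
Math. 57 (1953), 115--207.

\bibitem[Bo2]{Bo2} A. Borel, \emph{Sous-groupes commutatifs et torsion des
groupes de Lie compacts connexes}, T\^ohoku Math. J. 13 (1961), 216--240.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie},
Chapitres 4--6, Hermann (1968).

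\bibitem[BMO1]{BMO1} C. Broto, J. M\o ller, and B. Oliver, \emph{Equivalences
between fusion systems of finite groups of Lie type}, J. Amer. Math. Soc. 25
(2012), 1--20.

\bibitem[BMO2]{BMO2} C. Broto, J. M\o ller, and B. Oliver,
\emph{Automorphisms of fusion systems of finite simple groups of Lie type},
Mem. Amer. Math. Soc. 262 (2019), no. 1267.

\bibitem[Ca]{Ca} R. Carter, \emph{Simple groups of Lie type}, Wiley (1972).

\bibitem[DGG]{DGG} A. D\'iaz Ramos, O. Garaialde Oca\~na, and
J. Gonz\'alez-S\'anchez, \emph{Cohomology of uniserial $p$-adic space
groups}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[Fr]{Fr} E. Friedlander, \emph{\'Etale homotopy of simplicial
schemes}, Ann. of Math. Studies 104, Princeton Univ. Press (1982).

\bibitem[GL]{GL} J. Grodal and A. Lahtinen, \emph{String topology of finite
groups of Lie type}, arXiv:2003.07852.

\bibitem[Ho]{Ho} R. Howlett, \emph{Normalizers of parabolic subgroups of
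reflection groups}, J. London Math. Soc. 21 (1980), 62--80.

\bibitem[Ka]{Ka} M. Kameko, \emph{Finite Chevalley groups and loop groups},
preprint (2008).

\bibitem[KK]{KK} D. Kishimoto and A. Kono, \emph{On the cohomology of free
and twisted loop spaces}, J. Pure Appl. Algebra 214 (2010), 646--653.

\bibitem[Sy]{Sy} P. Symonds, \emph{Rank, coclass, and cohomology}, Int. Math.
Res. Not. (2021).

\bibitem[Te]{Te} M. Tezuka, \emph{On the cohomology of finite Chevalley
groups and free loop spaces of classifying spaces},
S\=urikaisekikenky\=usho K\=oky\=uroku 1057 (1998), 54--55.

\bibitem[Ti]{Ti} J. Tits, \emph{Normalisateurs de tores I. Groupes de Coxeter
\'etendus}, J. Algebra 4 (1966), 96--116.

\end{thebibliography}

\end{document}
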